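# A short proof of Li's abelian coset theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haisheng Li proved that the vacuum space of a Heisenberg algebra in a vertex operator algebra $V$ is a generalized vertex algebra. He also classified the irreducible modules of its quotients $\Omega_V^A$ and showed that semisimplicity passes from $V$ to these quotients. We give a short proof of these results. An explicit invertible twist turns the ordinary Jacobi identity into the generalized one on all of $V$, and it makes the Heisenberg fields central. The vacuum space is the quotient by these central fields, and spectral flow becomes a shift of grading. The classification no longer needs Li's simplicity and rationality assumptions.

## 1. Introduction

**Known results.** Operators on vacuum spaces originate in the $Z$-algebras of Lepowsky–Wilson [LW] and Lepowsky–Primc. Dong and Lepowsky [DL] introduced generalized vertex algebras and treated lattices and simply laced affine algebras of positive integral level. Gao and Li [GL] constructed the vacuum algebra for affine algebras of nonzero level.

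The general results, Theorems A and B below, are due to Li [Li1]. Theorem A contains his Theorems 3.8, 3.9 and 3.16. Theorem B contains his Theorems 3.20 and 5.13.

Later, Moriwaki [M] constructed vacuum algebras for full vertex algebras by means of correlation functions, together with an inverse construction for algebras. Creutzig, Kanade, Linshaw and Ridout [CKLR] proved related results on modules for the commutant, assuming a vertex tensor category structure. To my knowledge, Li's is the only earlier proof of Theorems A and B in their full generality.

**What is new.** The contribution is the proof. One invertible identity, (8) below, drives three steps that are separate in [Li1].

- Li obtains the generalized Jacobi identity by reordering exponentials and quoting a formula for the vertex operator of an exponential state. Here it follows from the commutator formula for nonnegative Heisenberg modes, which commute with each other.
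- To reconstruct a $V$-module, Li defines vertex operators recursively. He proves the Jacobi identity in four stages, three of them inductions, and then uses the theory of local systems. Here the module is given by one closed formula, with no induction.
- Li quotes the construction of spectral flow from [Li3] and computes its effect on vacuum spaces. Here its existence and its effect both follow by twisting, shifting the grading, and untwisting.

We also prove Theorem B as an equivalence of categories, without assuming that $V$ is simple or that the level and the charge lattice are rational. No result of [Li1] is used.

**Sources of ideas.** Twisting by a bicharacter is Borcherds' construction of lattice vertex algebras [B]. It was developed through pseudo-derivations and smash products in [EK, Li2, JKLT]. Lemma 2 is a version of this idea with complex exponents, and the operator $G(z)$ in §4 is analogous to the comodule maps of [Li2, JKLT]. The constant operators and the inverse functor in §5 are streamlined versions of Li's.

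## 2. Statement

### Setting

Let $V$ be a vertex operator algebra and $\ell\in\mathbb C^\times$. Let $\mathfrak h\subset V_{(1)}$ be a subspace with a nondegenerate symmetric form $\langle\cdot,\cdot\rangle$ such that
$$[h(m),h'(n)]=m\ell\langle h,h'\rangle\delta_{m+n,0}.$$
Assume that $L(n)\mathfrak h=0$ for $n>0$ and that the $h(0)$ act semisimply on $V$. Put
$$(h,h')=\langle h,h'\rangle/\ell,\qquad h_n=h(n)/\ell,\qquad \bar h=h_{-1}\mathbf 1 .$$
Then $[h_m,h'_n]=m(h,h')\delta_{m+n,0}$ and $Y(\bar h,z)=\sum_n h_nz^{-n-1}$. Fix a basis $\{e^i\}$ of $\mathfrak h$ orthonormal for $(\cdot,\cdot)$.

Let $\mathcal C$ be the category of weak $V$-modules on which the $h_0$ act semisimply and the $h_n$ with $n>0$ act locally nilpotently. It contains $V$. For $W\in\mathcal C$, let $W^\lambda$ be the subspace of *charge* $\lambda\in\mathfrak h$, on which $h_0=(h,\lambda)$. Let $L$ be the group generated by the charges of $V$. Put
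$$\Omega_W=\{w\in W: h_nw=0\text{ for all }h\in\mathfrak h,\ n>0\},\qquad \Omega=\Omega_V .$$
For $u\in\Omega^\alpha$, define on $W$
$$Y_\Omega(u,z)=\exp\Big(-\sum_{n>0}\frac{\alpha_{-n}}n z^{n}\Big)\,Y(u,z)\,\exp\Big(\sum_{n>0}\frac{\alpha_n}n z^{-n}\Big)\,z^{-\alpha_0}.\tag{1}$$

Besides elementary formal calculus, we use three textbook facts [FLM, LL].

**(F1)** The commutator formula: $[h_n,Y(v,z)]=\sum_{j\ge0}\binom nj z^{n-j}Y(h_jv,z)$.

**(F2)** The algebraic Stone–von Neumann theorem (see also [K, §9.13]). Let $F=\mathbb C[e^i_{-n}:n>0]$. For $W\in\mathcal C$, multiplication $F\otimes\Omega_W\to W$ is bijective. We write $p:W\to\Omega_W$ for the projection with kernel $\sum_{i,\,n>0}e^i_{-n}W$.

**(F3)** The modes $L_{\mathfrak h}(m)$ of $\omega_{\mathfrak h}=\frac12\sum_i(e^i_{-1})^2\mathbf 1$ satisfy the Virasoro relations with central charge $\dim\mathfrak h$, and
$$[L_{\mathfrak h}(m),h_n]=-nh_{m+n}=[L(m),h_n].$$
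On $\Omega^\alpha$ one has $L_{\mathfrak h}(0)=(\alpha,\alpha)/2$ and $L_{\mathfrak h}(-1)=\alpha_{-1}$.

### Generalized vertex algebras

Binomials are expanded in nonnegative powers of their second term. With $\delta(x)=\sum_{n\in\mathbb Z}x^n$, put
$$\begin{aligned}
\delta_1^a&=z_0^{-1}\Big(\frac{z_1-z_2}{z_0}\Big)^a\delta\Big(\frac{z_1-z_2}{z_0}\Big),\\
\delta_2^a&=z_0^{-1}\Big(\frac{z_2-z_1}{z_0}\Big)^a\delta\Big(\frac{z_2-z_1}{-z_0}\Big),\\
\delta_3^b&=z_1^{-1}\Big(\frac{z_2+z_0}{z_1}\Big)^b\delta\Big(\frac{z_2+z_0}{z_1}\Big)
=z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-b}\delta\Big(\frac{z_1-z_0}{z_2}\Big).
\end{aligned}$$
Adding $1$ to the superscript fixes $\delta_1$ and $\delta_3$ and changes the sign of $\delta_2$. Also $\delta_1^0-\delta_2^0=\delta_3^0$.

Let $\Lambda$ be an abelian group with a symmetric bilinear form valued in $\mathbb C/2\mathbb Z$. Let $B$ be a $\Lambda$-graded space with a vector $\mathbf 1\in B^0$ and products $Y(z):B^\alpha\otimes B^\beta\to z^{-(\alpha,\beta)}B^{\alpha+\beta}((z))$. A *grading set* is a $\Lambda$-set $S$ with a pairing $\Lambda\times S\to\mathbb C/\mathbb Z$ that is additive in the first variable and satisfies $(\alpha,\beta+\lambda)=(\alpha,\beta)+(\alpha,\lambda)$.

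A *$B$-module* is an $S$-graded space $M$ with maps
$$Y(z):B^\alpha\otimes M^\lambda\to z^{-(\alpha,\lambda)}M^{\alpha+\lambda}((z))$$
such that $Y(\mathbf 1,z)=1$ and
$$\delta_1^{a}\,Y(u,z_1)Y(v,z_2)w-\delta_2^{a}\,Y(v,z_2)Y(u,z_1)w=\delta_3^{b}\,Y(Y(u,z_0)v,z_2)w.\tag{J}$$
Here and below, $u,v,w$ in (J) have degrees $\alpha,\beta,\lambda$, and $a=(\alpha,\beta)$, $b=(\alpha,\lambda)$. The ordinary Jacobi identity is (J) with $a,b$ replaced by $0$.

We call $B$ a *generalized vertex algebra* (in the sense of [DL], with trivial commutator factor) if:

- $B$ is a module over itself;
- $Y(u,z)\mathbf 1\in u+zB[[z]]$;
- $B^0$ contains a Virasoro vector, of weight $2$, with $L(0)$ diagonalizable and $Y(L(-1)u,z)=\frac d{dz}Y(u,z)$.

Submodules are graded, and morphisms preserve degrees. The isomorphisms of [Li1] may also relabel degrees by an equivariant, pairing-preserving bijection of grading sets. We call these *isomorphisms up to regrading*.

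### The theorems

For a subgroup $P\subset\mathfrak h$, put $P^*=\{\gamma\in\mathfrak h:(\gamma,P)\subset\mathbb Z\}$. For $\gamma\in L^*$, let $U[\gamma]$ denote a graded module $U$ with every degree increased by $\gamma$. The *spectral flow* $W^{[\gamma]}$ of $W\in\mathcal C$ is the space $W$ with operators $Y(\Delta_\gamma(z)v,z)$, where
$$\Delta_\gamma(z)=z^{\gamma_0}\exp\Big(\sum_{n>0}\frac{(-1)^{n-1}}n\gamma_nz^{-n}\Big).$$

**Theorem A.**

1. $(\Omega,Y_\Omega,\mathbf 1,\omega-\omega_{\mathfrak h})$ is an $L$-graded generalized vertex algebra. For $W\in\mathcal C$, $(W,Y_\Omega)$ is an $\mathfrak h$-graded $\Omega$-module with submodule $\Omega_W$.
2. The functor $W\mapsto\Omega_W$ is an equivalence from $\mathcal C$ to the category $\mathcal D$ of $\mathfrak h$-graded $\Omega$-modules.
3. For $\gamma\in L^*$ and $W\in\mathcal C$, we have $W^{[\gamma]}\in\mathcal C$ and $\Omega_{W^{[\gamma]}}=\Omega_W[\gamma]$.

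Put $N=\{\gamma\in L^*:V^{[\gamma]}\cong V\}$. Let $\Gamma$ be the group of linear bijections of $\Omega$ that commute with all $Y_\Omega(u,z)$ and are homogeneous of some degree in $L^*$.

Let $A\subset N\cap2L^*$ be a subgroup. A *lift* of $A$ is a homomorphism $\sigma:A\to\Gamma$ with $\deg\sigma_\gamma=\gamma$. We shall see that $Y_\Omega(\sigma_\gamma\mathbf 1,z)$ is independent of $z$. Define
$$\Omega_W^A=\Omega_W\big/\operatorname{span}\{w-Y_\Omega(\sigma_\gamma\mathbf 1,z)w:\ \gamma\in A,\ w\in\Omega_W\}.$$

**Theorem B.** A lift exists whenever $A$ is free abelian, in particular whenever $L$ is a lattice. For any lift, the following hold.

1. $\Omega_V^A$ is an $L/A$-graded generalized vertex algebra. The functor $W\mapsto\Omega_W^A$ is an equivalence from $\mathcal C$ to the category $\mathcal D_A$ of $N^*/A$-graded $\Omega_V^A$-modules. If $\mathcal C$ is semisimple, so is $\mathcal D_A$.
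2. For irreducible $W_1,W_2\in\mathcal C$, the modules $\Omega_{W_1}^A$ and $\Omega_{W_2}^A$ are isomorphic up to regrading if and only if $W_2\cong W_1^{[\gamma]}$ for some $\gamma\in L^*$. Thus $L^*$-orbits of isomorphism classes of irreducibles in $\mathcal C$ correspond bijectively to irreducibles in $\mathcal D_A$, modulo isomorphism up to regrading.

In Li's notation, $L^*=\ell L^o$, $W^{[\gamma]}=W^{(\gamma/\ell)}$, $N=\ell K$, $N^*=K^o$ and $N\cap 2L^*=L_0$. His operators $\sigma_\gamma$ multiply up to a sign cocycle. That cocycle must be chosen trivial on $A$, since otherwise the quotients are zero. His operators then form a lift in our sense.

## 3. Two lemmas

The first lemma is the usual statement about commuting fields. It holds in any $B$-module.

**Lemma 1.** Suppose that $a\in\mathbb Z$ and that $Y(u,z)v$ has no negative powers of $z$. Then
$$Y(u,z_1)Y(v,z_2)=(-1)^aY(v,z_2)Y(u,z_1),\qquad Y(Y(u,z_0)v,z_2)=Y(u,z_2+z_0)Y(v,z_2).$$

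*Proof.* The first identity is $\operatorname{Res}_{z_0}$ of (J). It shows that the powers of both variables in $Y(u,z_1)Y(v,z_2)w$ are bounded below, so we may substitute $z_1=z_2+z_0$. It also reduces (J) to
$$\delta_3^0\,Y(u,z_1)Y(v,z_2)w=\delta_3^b\,Y(Y(u,z_0)v,z_2)w .$$
Multiply by $z_1^b$, take $\operatorname{Res}_{z_1}$, and cancel $(z_2+z_0)^b$. ∎

### The twist

A *charged space* is an $\mathfrak h$-graded space $X$ with commuting operators $h_n$ for $n\ge0$, linear in $h$, such that $h_0=(h,\lambda)$ on $X^\lambda$. We require each vector to be killed by all but finitely many monomials in the $e^i_n$ with $n>0$. Every object of $\mathcal C$ is a charged space.

For $f(t)=\sum f_nt^n$, write $h[f]=\sum f_nh_n$. Call a vertex operator map $Y(z)$ on $V\otimes X$ *covariant* if
$$h[f(t)]\,Y(z)=Y(z)\big(h[f(z+t)]\otimes1+1\otimes h[f(t)]\big)\tag{2}$$
for all $h$ and all polynomials $f$. The case $f=1$ says that charges add. By (F1), the action of $V$ on any $W\in\mathcal C$ is covariant.

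On a tensor product of two charged spaces, put $[s^mt^n]=\sum_ie^i_m\otimes e^i_n$ and extend linearly. Define
$$R(z)=\exp\,[\log(z+s-t)].$$
Explicitly, on vectors of charges $\alpha$ and $\lambda$,
$$R(z)=z^{(\alpha,\lambda)}\rho(z),\qquad \rho(z)=\exp\Big[\log\Big(1+\frac{s-t}z\Big)\Big].$$
Every term in the last exponent contains a positive mode. Hence $\rho(z)^{\pm1}$ is a *polynomial* in $z^{-1}$ on each vector. With subscripts indicating tensor factors, we have $\rho_{21}(z)=\rho_{12}(-z)$.

The *twist* of a covariant map $Y(z):V\otimes X\to X((z))$ is
$$\widetilde Y(z)=Y(z)R(z)^{-1}.$$
The operator $R(z)$ commutes with the nonnegative modes on both factors. So twisting is a bijection onto the covariant maps that send each $V^\alpha\otimes X^\lambda$ into $z^{-(\alpha,\lambda)}X((z))$. Write $\widetilde V$ for $V$ with its twisted product.

All nonnegative modes kill $\mathbf 1$, and $e^i_m\bar h=\delta_{m,1}(e^i,h)\mathbf 1$ for $m\geq0$. The coefficient of $s$ in $\log(z+s-t)$ is $(z-t)^{-1}$. Therefore
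$$\widetilde Y(\mathbf 1,z)=Y(\mathbf 1,z),\qquad \widetilde Y(\bar h,z)=Y(\bar h,z)-\sum_{n\ge0}h_nz^{-n-1}.\tag{3}$$

**Lemma 2.** Let $X$ be a charged space and let $Y(z):V\otimes X\to X((z))$ be covariant. Then $(X,Y)$ is a weak $V$-module if and only if $(X,\widetilde Y)$ is a $\widetilde V$-module.

*Proof.* For a polynomial $f(s,t)$, covariance on $X$ and on $V$ gives the following identities on $V\otimes V\otimes X$:
$$\begin{aligned}
{}[f]\,(1\otimes Y(z_2))&=(1\otimes Y(z_2))\big([f(s,z_2+t)]_{12}+[f]_{13}\big),\\
[f]\,(Y(z_0)\otimes1)&=(Y(z_0)\otimes1)\big([f(z_0+s,t)]_{13}+[f]_{23}\big).
\end{aligned}\tag{4}$$
Apply these to $f=1$ and to the coefficient of each power of $z^{-1}$ in $\log(1+(s-t)/z)$. All bracket operators commute, so exponentiating gives
$$\begin{aligned}
R(z_1)^{-1}(1\otimes Y(z_2))&=(1\otimes Y(z_2))\,R_{12}(z_1-z_2)^{-1}R_{13}(z_1)^{-1},\\
R(z_2)^{-1}(Y(z_0)\otimes1)&=(Y(z_0)\otimes1)\,R_{13}(z_2+z_0)^{-1}R_{23}(z_2)^{-1}.
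\end{aligned}\tag{5}$$

Let $P_1,P_2,P_3$ be the three compositions of vertex operators in (J), viewed as linear maps of $u\otimes v\otimes w$. Let $\widetilde P_1,\widetilde P_2,\widetilde P_3$ be the same compositions for $\widetilde Y$. By (5),
$$\begin{aligned}
\widetilde P_1&=P_1\circ\big(R_{12}(z_1-z_2)\,R_{13}(z_1)\,R_{23}(z_2)\big)^{-1},\\
\widetilde P_2&=P_2\circ\big(R_{21}(z_2-z_1)\,R_{13}(z_1)\,R_{23}(z_2)\big)^{-1},\\
\widetilde P_3&=P_3\circ\big(R_{12}(z_0)\,R_{13}(z_2+z_0)\,R_{23}(z_2)\big)^{-1}.
\end{aligned}\tag{6}$$
On a given vector, each $R^{-1}$ is a finite sum of powers of its argument. For $k\in\mathbb Z$, shifting the summation index in $\delta$ gives
$$\begin{aligned}
\delta_1^a\,(z_1-z_2)^{-a-k}&=\delta_1^0\,z_0^{-a-k},\\
\delta_2^a\,(z_2-z_1)^{-a-k}&=\delta_2^0\,z_0^{-a}(-z_0)^{-k},\\
\delta_3^b\,(z_2+z_0)^{-b-k}&=\delta_3^0\,z_1^{-b-k}.
\end{aligned}\tag{7}$$
We may use (7) in (6). Indeed, fix a power of $z_0$ in the first two lines, or of $z_1$ in the third. Up to a monomial, all remaining factors are then iterated Laurent series of the same type, so their product is associative. Using $\rho_{21}(-z_0)=\rho_{12}(z_0)$, we obtain
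$$\delta_1^a\widetilde P_1-\delta_2^a\widetilde P_2-\delta_3^b\widetilde P_3
=\big(\delta_1^0P_1-\delta_2^0P_2-\delta_3^0P_3\big)\circ\big(R_{12}(z_0)R_{13}(z_1)R_{23}(z_2)\big)^{-1}.\tag{8}$$
The last operator and its inverse are finite sums of monomials on each vector. So the two Jacobi identities are equivalent. The vacuum axioms are equivalent by (3). ∎

## 4. Proof of Theorem A

### Part 1: the vacuum space is a quotient

Let $W\in\mathcal C$. By Lemma 2, $(W,\widetilde Y)$ is a $\widetilde V$-module. By (3), on both $V$ and $W$,
$$\widetilde Y(\bar h,z)=h^-(z):=\sum_{n>0}h_{-n}z^{n-1}.$$
This series has no negative powers, and $\bar h$ has charge $0$. Lemma 1 gives
$$\widetilde Y(v,z_2)h^-(z_1)=h^-(z_1)\widetilde Y(v,z_2),\qquad \widetilde Y(h^-(z_0)v,z_2)=h^-(z_2+z_0)\widetilde Y(v,z_2).$$
Hence $p\widetilde Y(v,z)w=0$ whenever $pv=0$ or $pw=0$.

For $u\in\Omega^\alpha$, (F1) gives $[h_n,Y(u,z)]=(h,\alpha)z^nY(u,z)$. For $n\neq0$, this cancels against the commutator of $h_n$ with the exponentials in (1). So $Y_\Omega(u,z)$ commutes with all $h_n$ with $n\ne0$. It therefore preserves $\Omega_W$ and acts on $W=F\otimes\Omega_W$ through the second factor.

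For $w\in\Omega_W^\lambda$, it follows that
$$Y_\Omega(u,z)w=pY_\Omega(u,z)w=z^{-(\alpha,\lambda)}pY(u,z)w=p\widetilde Y(u,z)w .$$
Together with the vanishing above, this proves
$$p\,\widetilde Y(v,z)w=Y_\Omega(pv,z)\,pw\qquad(v\in V,\ w\in W).\tag{9}$$
Applying $p$ to (J) for $\widetilde Y$ gives (J) for $Y_\Omega$ on $\Omega_W$, and hence on $W=F\otimes\Omega_W$. The grading, truncation and vacuum axioms are immediate from (1).

It remains to check creation and the Virasoro axioms. By (F3), the operators $L_\Omega(m)=L(m)-L_{\mathfrak h}(m)$ commute with every $h_n$, and hence with every $L_{\mathfrak h}(n)$. So they satisfy the Virasoro relations, and $\omega-\omega_{\mathfrak h}=L_\Omega(-2)\mathbf 1$ lies in $\Omega^0$, where $Y_\Omega=Y$. On $\Omega^\alpha$, the operator $L_\Omega(0)=L(0)-(\alpha,\alpha)/2$ is diagonalizable, and $\omega-\omega_{\mathfrak h}$ has weight $2$.

For $u\in\Omega$, (9) and (F3) give
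$$Y_\Omega(u,z)\mathbf 1=p\,e^{zL(-1)}u=u+zL_\Omega(-1)u+\cdots .$$
Lemma 1 with $v=\mathbf 1$ now shows that, in every $\Omega$-module,
$$Y(L_\Omega(-1)u,z)=\tfrac{d}{dz}Y(u,z).\tag{10}$$

### Part 2: the equivalence

*Full faithfulness.* A $V$-module map restricts to a morphism of vacuum spaces. Conversely, let $f:\Omega_W\to\Omega_{W'}$ be a morphism in $\mathcal D$. Its unique $F$-linear extension $1\otimes f$ commutes with all $h_n$ and all $Y_\Omega(u,z)$. By (1), it commutes with $Y(u,z)$ for $u\in\Omega$. Since $\Omega$ and $\mathfrak h$ generate $V$, it is a $V$-module map.

*Essential surjectivity.* Let $(U,Y_U)\in\mathcal D$ and put $X=F\otimes U$, graded by $U$. Let the modes $h_n$ with $n\ne0$ act on the Fock space $F$ as usual, and let $h_0$ act by the charge. Then $X$ is a charged space. By (9) for $W=V$, the operators
$$Y^0(v,z)=1\otimes Y_U(pv,z)$$
make $X$ a $\widetilde V$-module. To make this action covariant, put
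$$G(z)=\exp\Big(\sum_i\sum_{n>0}\frac1n\,e^i[(z+t)^n]\otimes e^i_{-n}\Big),\qquad Y^1(z)=Y^0(z)G(z)$$
on $V\otimes X$.

In the exponent, the terms involving $e^i_0$ are divisible by $z$, and the remaining terms involve positive modes on $V$. Hence $G(z)(v\otimes x)$ is a finite sum $\sum_jv_j\otimes f_j(z)x$ with $f_j\in F[[z]]$. So $Y^1$ is well defined and has the required grading and truncation. If $F$ is graded by $\deg h_{-n}=n$, each homogeneous component of $G(z)$ is polynomial in $z$. The following calculations can therefore be read degree by degree.

The map $Y^1$ is covariant. Indeed, charges add, and for $n>0$ the mode $h_n$ commutes with $Y^0(v,z)$, while
$$[1\otimes h_n,G(z)]=G(z)\big(h[(z+t)^n]\otimes1\big).$$

The map $Y^1$ satisfies (J). Let $P_j^0$ and $P_j^1$ be the compositions in (J) for $Y^0$ and $Y^1$. The $F$-linearity of $Y^0$ gives the first identity below, and the covariance of the product of $\widetilde V$ gives the second:
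$$P_j^1=P_j^0\circ G_{13}(z_1)G_{23}(z_2)\quad(j=1,2),\qquad P_3^1=P_3^0\circ G_{13}(z_2+z_0)G_{23}(z_2).$$
Since $\delta_3^b\,G_{13}(z_2+z_0)=\delta_3^b\,G_{13}(z_1)$, the identity (J) for $Y^0$ implies (J) for $Y^1$.

Finally, $Y^1(\mathbf 1,z)=1$. Also $Y^1(\bar h,z)=h^-(z)$, because $p\bar h=0$ and
$$G(z)(\bar h\otimes x)=\bar h\otimes x+\mathbf 1\otimes h^-(z)x .$$

By Lemma 2, the formula
$$Y_X(z)=Y^0(z)\,G(z)\,R(z)$$
makes $X$ a weak $V$-module. By (3), $Y_X(\bar h,z)=\sum_nh_nz^{-n-1}$. So $X\in\mathcal C$ and $\Omega_X=1\otimes U$. Since $G(z)$ is the identity modulo negative modes, (9) shows that the action of $\Omega$ on $\Omega_X$ is $Y_U$.

### Part 3: spectral flow

Increase all charges of $(W,\widetilde Y)$ by $\gamma\in L^*$. It remains a $\widetilde V$-module, because the axioms involve $(\alpha,\lambda)$ only modulo $\mathbb Z$. It remains covariant, because $h_0$ changes by a scalar.

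The shift multiplies $R(z)$ by
$$\exp\big(\gamma[\log(z+t)]\big)\otimes1=\Delta_\gamma(z)\otimes1 .$$
So untwisting gives exactly $W^{[\gamma]}$, which is a weak $V$-module by Lemma 2. By (3), its modes $h_n$ with $n\neq 0$ are those of $W$, and its charges are the shifted ones. Thus $W^{[\gamma]}\in\mathcal C$. Its twisted action is still $\widetilde Y$, so (9) gives $\Omega_{W^{[\gamma]}}=\Omega_W[\gamma]$. ∎

## 5. Proof of Theorem B

### Constant operators

By Theorem A, $V^{[\gamma]}\cong V$ if and only if $\Omega[\gamma]\cong\Omega$. Hence $N$ is the image of $\deg:\Gamma\to L^*$. Moreover $N\subset L$, since $\psi\mathbf 1\neq0$ for $\psi\in\Gamma$. In particular, both $L$ and $L^*$ lie in $N^*$.

Let $\psi\in\Gamma$ have degree $\gamma$, and let $U\in\mathcal D$. Since $L_\Omega(-1)\psi\mathbf 1=\psi L_\Omega(-1)\mathbf 1=0$, equation (10) shows that
$$\psi^U:=Y_U(\psi\mathbf 1,z)$$
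is independent of $z$. For $u\in\Omega^\alpha$, the series $Y_\Omega(u,z)\psi\mathbf 1=\psi Y_\Omega(u,z)\mathbf 1$ is a power series with constant term $\psi u$. Apply Lemma 1 to the pair $(u,\psi\mathbf 1)$ and set $z_0=0$. This gives
$$Y_U(\psi u,z)=Y_U(u,z)\,\psi^U=(-1)^{(\alpha,\gamma)}\,\psi^U\,Y_U(u,z).\tag{11}$$
Taking $u=\varphi\mathbf 1$, where $\varphi\in\Gamma$ has degree $\gamma'$, gives
$$(\psi\varphi)^U=\varphi^U\psi^U=(-1)^{(\gamma,\gamma')}(\varphi\psi)^U.\tag{12}$$

We draw two consequences.

First, $\psi^U$ is invertible, with inverse $(\psi^{-1})^U$. For $0\ne w\in U^\lambda$, the nonzero constant $\psi^Uw$ lies in $z^{-(\gamma,\lambda)}U((z))$, so $(\gamma,\lambda)\in\mathbb Z$. Thus *every $U\in\mathcal D$ has all its degrees in $N^*$.*

Second, $\psi$ is determined by $\psi\mathbf 1=\psi^\Omega\mathbf 1$. So (12) gives
$$\psi\varphi=(-1)^{(\gamma,\gamma')}\varphi\psi.\tag{13}$$
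Since $(A,L)\subset2\mathbb Z$, elements of $\Gamma$ with degrees in $A$ commute. If $A$ is free abelian, choosing $\sigma$ on a basis therefore defines a lift.

### Part 1: descent

Fix a lift $\sigma$. By (11) and (12), the operators $\sigma_\gamma^U$ define an action of $A$ on each $U\in\mathcal D$, with
$$\sigma_\gamma^UU^\lambda=U^{\lambda+\gamma},\qquad Y_U(\sigma_\gamma u,z)=Y_U(u,z)\sigma_\gamma^U=\sigma_\gamma^UY_U(u,z).\tag{14}$$
Taking $U=\Omega$ and applying (14) to $\mathbf 1$ shows that $\sigma_\gamma^\Omega=\sigma_\gamma$.

Let $U^A$ be the quotient of $U$ by the span of all $w-\sigma^U_\gamma w$, and write $[w]$ for the class of $w$. By (14), $Y_U$ descends to $\Omega^A\otimes U^A$. The form on $L$ and the pairing on $L\times N^*$ descend modulo $A$, because $(A,L)\subset2\mathbb Z$ and $(A,N^*)\subset\mathbb Z$. The weight grading of $\Omega$ descends because $\sigma_\gamma$ commutes with $L_\Omega(0)$. Hence $\Omega^A=\Omega_V^A$ is a generalized vertex algebra, and $U\mapsto U^A$ is a functor $\mathcal D\to\mathcal D_A$.

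The group $A$ permutes the summands $U^\lambda$ freely. Therefore the quotient map restricts to bijections
$$U^\lambda\xrightarrow{\ \sim\ }(U^A)^{\lambda+A}.\tag{15}$$

Conversely, let $M\in\mathcal D_A$. Form the $N^*$-graded space $\widehat M$ whose component of degree $\lambda$ is a copy of $M^{\lambda+A}$, with elements written $(m,\lambda)$. For $u\in\Omega^\alpha$, put
$$Y(u,z)(m,\lambda)=\big(Y_M([u],z)m,\ \lambda+\alpha\big).$$
Each homogeneous instance of an axiom for $\widehat M$ is an instance of the same axiom for $M$. So $\widehat M\in\mathcal D$.

Since $[\sigma_\gamma\mathbf 1]=[\mathbf 1]$, an element $\gamma\in A$ acts on $\widehat M$ by $(m,\lambda)\mapsto(m,\lambda+\gamma)$. Thus forgetting $\lambda$ gives a natural isomorphism $(\widehat M)^A\cong M$. By (15), the map $w\mapsto([w],\lambda)$ on $U^\lambda$ gives a natural isomorphism $U\cong\widehat{U^A}$.

Together with Theorem A(2), this proves
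$$\mathcal C\simeq\mathcal D\simeq\mathcal D_A .$$
In these categories, subobjects are submodules and coproducts are direct sums. So the equivalences preserve and reflect irreducibility and complete reducibility.

### Part 2: regrading

For $\gamma\in L^*$, translation by $\gamma$ is an equivariant, pairing-preserving bijection of $N^*/A$. So $M$ and $M[\gamma]$ are isomorphic up to regrading.

Conversely, suppose that irreducible modules $M_1,M_2\in\mathcal D_A$ are isomorphic up to regrading. The components of $M_1$ along any $L/A$-orbit form a submodule, so $M_1$ is supported on one orbit. Choose $\lambda+A$ in this orbit, and write its image under the regrading as $\lambda+\gamma+A$. Equivariance forces the regrading to be translation by $\gamma$ on the whole orbit. Preservation of the pairing forces $(L,\gamma)\subset\mathbb Z$. Thus $\gamma\in L^*$ and $M_2\cong M_1[\gamma]$. The same argument applies if orbits outside the support are omitted from the grading sets, as in [Li1].

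By Theorem A(3), $\Omega_W^A[\gamma]=\Omega^A_{W^{[\gamma]}}$. Part 2 now follows from the equivalence in Part 1. ∎

## 6. Two complements

The same arguments give two further results of Li.

**The automorphism group** [Li1, Propositions 4.2 and 4.7]. By Theorem A(2), the kernel of $\deg:\Gamma\to N$ is the automorphism group of the $V$-module $V$. If $V$ is simple, this is $\mathbb C^\times$ by Schur's lemma. So $\Gamma$ is a central extension of $N$ by $\mathbb C^\times$, with commutator given by (13).

**Irrational level** [Li1, Proposition 3.23]. Suppose that $(L,\langle\cdot,\cdot\rangle)$ is a nondegenerate rational lattice and that $\ell\notin\mathbb Q$. An irreducible $\Omega$-module with an arbitrary grading set is supported on one orbit $L+\mu$, and we discard the other orbits.

If $\alpha\in L$ fixes $\mu$, then $(L,\alpha)\subset\mathbb Z\cap\ell^{-1}\mathbb Q=\{0\}$, so $\alpha=0$. Since the Gram matrix of $L$ is invertible, there is $\lambda\in\mathfrak h$ with $(\alpha,\lambda)\equiv(\alpha,\mu)\pmod{\mathbb Z}$ for all $\alpha\in L$. The regrading $\alpha+\mu\mapsto\alpha+\lambda$ then places the module in $\mathcal D$. Hence, in this case, Theorem B with $A=0$ classifies all irreducible $\Omega$-modules.
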